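\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\rt}{RT}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Four conjectures on the Ramsey-Tur\'an problem for a triangle versus a clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varrho(K_3,K_q,\delta)n^2$ be the asymptotically largest size of an $n$-vertex graph which has independence number at most $\delta n$ and admits an edge-colouring with no blue $K_3$ and no red $K_q$. Kim, Kim and Liu found this function for $q\le5$ and small $\delta$. We find it for $q\in\{6,7,9\}$. The value for $q=6$ is $\frac5{12}+\frac\delta2+\frac{161}{80}\delta^2$, which disproves a conjecture of Kim, Kim and Liu. The value for $q=7$ confirms a conjecture of Hu and Lin, and the value for $q=9$ gives the first open case of a conjecture of Erd\H os, Hajnal, Simonovits, S\'os and Szemer\'edi. We also prove that $\varrho(K_3,K_8,\delta)\to\frac{25}{56}$ as $\delta\to0$, which refutes the conjectured formula for a triangle versus an even clique.
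\end{abstract}

\maketitle

\section{Introduction and results}

The extremal graphs in Tur\'an's theorem consist of a few large independent sets. Ramsey-Tur\'an theory asks how many edges are lost when such sets are forbidden. For one forbidden clique and independence number $o(n)$, the answer is due to Erd\H os and S\'os~\cite{ES}, Szemer\'edi~\cite{Sz}, Bollob\'as and Erd\H os~\cite{BE}, and Erd\H os, Hajnal, S\'os and Szemer\'edi~\cite{EHSS}. Following work of Fox, Loh and Zhao~\cite{FLZ}, L\"uders and Reiher~\cite{LR} obtained exact formulae for independence number $\delta n$ with $\delta$ small. Far less is known for two colours.

Call a graph \emph{$(K_3,K_q)$-free} if its edges can be coloured blue and red with no blue $K_3$ and no red $K_q$. Let $\rt(n,K_3,K_q,m)$ be the largest size of such a graph $G$ on $n$ vertices with $\alpha(G)\le m$, and put
\[
\varrho(K_3,K_q,\delta):=\lim_{n\to\infty}\frac{\rt(n,K_3,K_q,\delta n)}{n^2},\qquad \varrho(K_3,K_q):=\lim_{\delta\to0}\varrho(K_3,K_q,\delta).
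\]

\subsection{Linear independence number}
Kim, Kim and Liu~\cite{KKL} showed that, for small $\delta$ and $q=3,4,5$, the function $\varrho(K_3,K_q,\delta)$ equals $\frac14+\frac\delta2$, $\frac13+\frac\delta2+\frac32\delta^2$ and $\frac25+\frac\delta2$, respectively. For the next case the best bounds were
\[
\tfrac5{12}+\tfrac\delta2+2\delta^2\le\varrho(K_3,K_6,\delta)\le\tfrac5{12}+\tfrac\delta2+2.1025\,\delta^2 .
\]
The lower bound is from~\cite{KKL}, where it was conjectured to be sharp, and the upper bound is due to Hu and Lin~\cite{HL2}. Hu and Lin~\cite{HL1} also conjectured that $\varrho(K_3,K_7,\delta)=\frac7{16}+\frac\delta2$. Our main result shows that the first conjecture is false and the second is true.

\begin{theorem}\label{thm-main}
There is $\delta_0>0$ such that, for all $0<\delta<\delta_0$,
\begin{itemize}
\item $\varrho(K_3,K_6,\delta)=\frac5{12}+\frac\delta2+\frac{161}{80}\delta^2$;
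\item $\varrho(K_3,K_7,\delta)=\frac7{16}+\frac\delta2$;
\item $\varrho(K_3,K_9,\delta)=\frac6{13}+\frac\delta2$.
\end{itemize}
\end{theorem}

\subsection{Sublinear independence number}
Erd\H os, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSS} expressed $\varrho(K_3,K_q)$ as a weighted Ramsey number and evaluated it for $q\le5$. They conjectured the first of the formulae
\begin{equation}\label{eq-conj}
\varrho(K_3,K_{2s-1})=\frac12\Big(1-\frac1{R(3,s)-1}\Big),\qquad \varrho(K_3,K_{2s})=\frac12\Big(1-\frac1{R(3,s)}\Big)
\end{equation}
for every $s\ge2$, and the second was conjectured in~\cite{KKL}. Hu and Lin~\cite{HL1} verified the cases $q=6,7$. We settle the next two.

\begin{theorem}\label{thm-dens}
We have $\varrho(K_3,K_8)=\frac{25}{56}$ and $\varrho(K_3,K_9)=\frac6{13}$.
\end{theorem}

Since $R(3,4)=9$ and $\frac{25}{56}>\frac49$, the second formula in~\eqref{eq-conj} fails for $s=4$. Since $R(3,5)=14$, the first holds for $s=5$. For $s\ge6$ the first formula remains open.

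\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{sec-prelim} collects our tools, and Section~\ref{sec-lower} contains the constructions. In Section~\ref{sec-weighted} we solve the weighted Ramsey problem for $q\le9$ and deduce Theorem~\ref{thm-dens}. The upper bounds in Theorem~\ref{thm-main} are proved in Section~\ref{sec-upper}. Section~\ref{sec-remarks} lists what is left open.

\section{Preliminaries}\label{sec-prelim}

We write $a\ll b$ when $a$ is sufficiently small in terms of $b$, and we ignore rounding. In a graph with positive vertex weights $w$, the \emph{degree} of a vertex is the weight of its neighbourhood, $\alpha$ is the largest weight of an independent set, and an edge $xy$ has weight $w(x)w(y)$. Such a graph is \emph{tight} if it is triangle-free, all its degrees are $1$, and $\alpha=1$. For example, $K_2$ with unit weights is tight. After normalisation, Brandt's theorem on regular triangle-free graphs whose degree equals their independence number reads as follows.

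\begin{theorem}[\cite{Brandt}]\label{thm-brandt}
The total weights of tight graphs are dense in $(3,\infty)$.
\end{theorem}

\begin{theorem}[\cite{BE}]\label{thm-BE}
For $\zeta>0$ and large $n$, there is a $K_4$-free graph on two disjoint $n$-sets with independence number at most $\zeta n$, such that neither set spans a triangle and at least $(\frac12-\zeta)n^2$ edges join the two sets.
\end{theorem}

\subsection{Small Ramsey graphs}
Let $r_k:=R(3,k+1)-1$, so that $r_0,\dots,r_7=0,2,5,8,13,17,22,27$. A \emph{$k$-extremal} graph is a triangle-free graph on $r_k$ vertices with independence number at most $k$. We use the following classification (see~\cite{Rad,RK}).
\begin{itemize}
\item The only $2$-extremal graph is $C_5$.
\item The three $3$-extremal graphs arise from the cycle on $\ZZ_8$ by adding \emph{chords} $\{i,i+4\}$, at least one with $i$ even and at least one with $i$ odd.
\item The only $4$-extremal graph is the circulant on $\ZZ_{13}$ with differences $\pm1,\pm5$. Any two of its vertices have at most two common neighbours.
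\end{itemize}
Let $c$ be a vertex of a $k$-extremal graph $B$. A \emph{substitute} for $c$ is an independent set of $B-c$ which meets every independent $k$-set of $B-c$. Equivalently, making it the neighbourhood of $c$ gives a $k$-extremal graph again.

\begin{lemma}\label{lem-sub}
Let $k\in\{2,3,4\}$, and let $c$ be a vertex of a $k$-extremal graph $B$.
\begin{enumerate}
\item[(i)] Any two substitutes for $c$ intersect.
\item[(ii)] Some independent $(k-1)$-set of $B-c$ is disjoint from all substitutes for $c$.
\item[(iii)] If $k\ne3$, the only substitute is $N_B(c)$. If $k=3$, then a substitute either consists of $c-1$, $c+1$ and at most one of $c+3,c+4,c+5$, or it equals $\{c+2,c+4,c+6\}$ and $e(B)=11$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given two disjoint substitutes, join them to two new adjacent vertices and delete $c$. The result is triangle-free, has $r_k+1$ vertices and has independence number at most $k$. This is impossible, so (i) holds.

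For $k\ne3$ the $k$-extremal graph is $k$-regular and vertex-transitive. Regularity gives (iii). For (ii), remove $c$ from an independent $k$-set containing it.

Let $k=3$ and $c=0$. A substitute $I$ has at most three elements and meets the independent triples $136$, $146$, $147$, $247$, $257$. If $1\in I$, then $2\notin I$, and since $4$ and $5$ are adjacent we get $7\in I$. By symmetry $7\in I$ implies $1\in I$. If $1,7\notin I$, we get in turn $4,6,2\in I$. Then $26$ is not an edge, so $04$ is one. Moreover $135$ and $357$ are not independent, so $15$ and $37$ are edges. This proves (iii).

For (ii) we may assume, by reflection, that $15$ is an edge. Then no substitute contains $5$. If $37$ is an edge, take $\{3,5\}$. If not, then $246$ is not a substitute, and we take $\{2,5\}$.
\end{proof}

\subsection{The reduced graph}\label{sec-reg}
Suppose that $q\le9$ and $0<1/n\ll\delta\ll1/M\ll\eps\ll\gamma\ll1$. Let $G$ be a blue/red coloured $n$-vertex graph with $\alpha(G)\le\delta n$. By~\cite[Lemma~3.1]{BLS}, $V(G)$ splits into a blue and a red part such that any more than $\sqrt\delta n$ vertices of one part span an edge of its colour.

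We apply the multicolour regularity lemma~\cite{KS} to this partition. After discarding at most $\eps n$ vertices, we obtain $m\in[1/\eps,M]$ clusters of equal size. Each lies in one part and inherits its colour, and all but $\eps m^2$ pairs of clusters are $\eps$-regular in both colours. Such a regular pair is an edge of the \emph{reduced graph} $R$ if it has density at least $\gamma$ in some colour. The edge is \emph{blue} if the blue density is at least $\gamma$, and \emph{red} otherwise. A red edge is \emph{light} if its red density is below $\frac12+\gamma$. Writing $\ell(R)$ for the number of light edges, we have
\begin{equation}\label{eq-red}
e(G)\le\big(e(R)-\ell(R)/2\big)(n/m)^2+2\gamma n^2 .
\end{equation}
The following embedding lemma goes back to~\cite{EHSS,EHSSS}.

\begin{lemma}\label{lem-embed}
Fix a colour. Let $X$ be a set of at most $q$ clusters, pairwise joined in $R$ in this colour. Let $Y\subseteq X$ consist of clusters of this colour and span no light edge, with $|Y|\le1$ if the colour is blue. If $S\subseteq V(G)$ contains at least a $\gamma$-fraction of each cluster in $X$, then $S$ contains a clique of this colour on $|X|+|Y|$ vertices.
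\end{lemma}
\begin{proof}
Pick a vertex from each cluster of $X\setminus Y$ and then an edge from each cluster of $Y$. In every untreated cluster, keep as candidates the vertices of $S$ joined in the given colour to all vertices picked so far. Always pick candidates which have typical degree to the remaining candidate sets.

A typical vertex sees a $\gamma/2$-fraction of each candidate set. A typical vertex in a cluster of $Y$ sees a $(1+\gamma)/2$-fraction of the candidates in another cluster of $Y$, so two such vertices share a $\gamma$-fraction. Hence each candidate set retains a $(\gamma/2)^{q+1}$-fraction of its cluster. In particular there are always more than $\sqrt\delta n$ typical candidates, and the required edges exist.
\end{proof}

\section{Lower bound constructions}\label{sec-lower}

Blow up a weighted graph with $\alpha\le1$, total weight $L$ and total edge weight $e$ to $n'$ vertices. The result has independence number at most $n'/L+O(1)$ and has $e(n'/L)^2+O(n')$ edges. For a tight graph, $e=L/2$. So by Theorem~\ref{thm-brandt}, for fixed $c>3\delta$ there are triangle-free graphs on $cn$ vertices with independence number at most $\delta n$ and $(c\delta/2-o(1))n^2$ edges. We call them \emph{Brandt graphs}.

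\subsection{Lower bound for $q\in\{7,9\}$}
Here we use the known construction from~\cite{EHSSS,KKL}. Let $k=(q-1)/2$. Blow up a $k$-extremal graph into $r_k$ equal parts and colour its edges blue. Join all other pairs of parts in red, and put a red Brandt graph in every part. A red clique meets at most $k$ parts, each in at most two vertices. Thus $\varrho(K_3,K_q,\delta)\ge\frac12(1-1/r_k)+\frac\delta2$.

\subsection{Lower bound for $\varrho(K_3,K_8)$}\label{sec-lower8}
Start with the cycle on $\ZZ_8$ and the chords $15$ and $26$. This graph is triangle-free and has independence number $3$. Give each $i\in\{0,3,4,7\}$ a non-adjacent twin $i'$, so that every edge becomes a complete bipartite graph. Then add the four edges
\[
04,\qquad37,\qquad0'3',\qquad4'7'.
\]
The added edges are disjoint, and the ends of each had no common neighbour. So the resulting $12$-vertex graph $B$ is triangle-free. Any two of the four twin pairs are joined by an edge. Hence an independent set of $B$ uses at most three elements of $\ZZ_8$, and it uses at most one of them twice.

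Replace each of $1,2,5,6$ by a set of $3n/28$ vertices carrying a red Brandt graph. Replace each twin pair by two sets of $2n/28$ vertices carrying a red copy of the graph in Theorem~\ref{thm-BE}. Join all other pairs of sets completely, in blue along the edges of $B$ and in red otherwise.

There is no blue triangle. A red clique has at most two vertices in each set and at most three in each twin pair, so it has at most $2+2+3=7$ vertices. The independence number is at most $\delta n$, and the number of non-edges is at most
\[
\Big(4\cdot\tfrac{3^2}2+8\cdot\tfrac{2^2}2+4\cdot\tfrac{2^2}2\Big)\frac{n^2}{28^2}+o(n^2)=\tfrac3{56}n^2+o(n^2).
\]
Therefore $\varrho(K_3,K_8)\ge\frac{25}{56}$.

\subsection{Lower bound for $\varrho(K_3,K_6,\delta)$}
As in~\cite{KKL}, we gain edges by planting five small sets, joined cyclically in red, in one part of a $6$-partite graph. We attach five further sets to them. To control the independence number we need a host graph of the following kind.

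\begin{definition}
A \emph{$(u,L)$-frame} is a tight graph $F$ of total weight $L$, together with disjoint vertex sets $W$ of weight $1-3u$ and $U_i$ ($i\in\ZZ_5$) of weight $u$, such that
\begin{enumerate}
\item[(F1)] every edge inside $W\cup\bigcup_iU_i$ joins $U_i$ to $U_{i+2}$ for some $i$;
\item[(F2)] for each $j$, the graph $F_j$ obtained by deleting all edges between $U_{j-1}$ and $U_{j+1}$ still has $\alpha(F_j)=1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-frame}
There is $L^*$ such that, for all $L\ge L^*$, there are $(u',L')$-frames with $(u',L')$ arbitrarily close to $(\frac1{10},L)$.
\end{lemma}

We first show how this gives the lower bound. Given a $(u,L)$-frame $F$, define a coloured weighted graph $\Gamma$ as follows.
\begin{itemize}
\item Replace each $x\in W$ by five copies of weight $w(x)/2$, one in each of five new sets $P_i$, $i\in\ZZ_5$.
\item Replace each $x\in U_i$ by two copies of weight $w(x)$, one in $P_i$ and one in a new set $Q_i$. Every other vertex is its own unique copy.
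\item Join copies of adjacent vertices in blue, unless both lie in $\bigcup_iP_i$.
\item Join $P_i$ completely to $P_{i+1}\cup Q_i$ in red.
\end{itemize}
Both colour classes are triangle-free. An independent set of $\Gamma$ meets $\bigcup_iP_i$ inside $P_{j-1}\cup P_{j+1}$ for some $j$. So it projects to an independent set of $F_j$, and its copies of any vertex $x$ have total weight at most $w(x)$. Hence $\alpha(\Gamma)\le1$.

The total weight of $\Gamma$ is $L_\Gamma=L+\frac32(1-3u)+5u=L+\frac{3+u}2$. Write $(1+\lambda_x)w(x)$ for the weight of all copies of $x$. By (F1), the omitted pairs have weight $\sum_{xy\in E(F)}\lambda_x\lambda_yw(x)w(y)$. So the blue edges have weight $\frac L2+\sum_x\lambda_xw(x)=\frac{L_\Gamma}2+\frac{3+u}4$. The red edges have weight $5\cdot\frac{1-u}2\cdot\frac{1+u}2$. In total we get
\[
\frac{L_\Gamma}2+2+\frac u4-\frac{5u^2}4,\qquad\text{which equals }\frac{L_\Gamma}2+\frac{161}{80}\text{ at }u=\frac1{10}.
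\]

For small $\delta$, use Lemma~\ref{lem-frame} to make $u$ close to $\frac1{10}$ and $L_\Gamma$ slightly larger than $1/(6\delta)$. Take a complete $6$-partite graph with equal parts $X_*$ and $X_i$, $i\in\ZZ_5$. Put a blow-up of $\Gamma$ in $X_*$ and a red Brandt graph in each $X_i$. Colour blue the pairs $(X_i,X_{i+1})$, $(Q_i,X_i)$ and $(P_i,X_{i-1}\cup X_{i+1})$, and colour all other crossing edges red.

No vertex of $X_*$ has blue neighbours in two consecutive parts. By (F1), the ends of a blue edge in $X_*$ have no common blue neighbour outside $X_*$. So there is no blue triangle.

A red clique has at most four vertices outside $X_*$ and at most two inside. If it has two inside, then its other vertices lie in $X_{i+2}\cup X_{i+3}$ for some $i$, so there are at most two of them. So there is no red $K_6$. Counting edges gives $\varrho(K_3,K_6,\delta)\ge\frac5{12}+\frac\delta2+\frac{161}{80}\delta^2$.

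\subsection{Proof of Lemma~\ref{lem-frame}}
We write $N[J]:=J\cup N(J)$.

\begin{lemma}\label{lem-expand}
Let $F$ be tight with total weight $L$, and let $F'$ be a spanning subgraph with $\alpha(F')=1$. Every independent set $J$ of $F'$ satisfies $w(N_F[J])\ge Lw(J)$.
\end{lemma}
\begin{proof}
For each vertex $v$, the set $J\cup(N_F(v)\setminus N_F[J])$ is independent in $F'$. Hence $w(J)\le w(N_F(v)\cap N_F[J])$. Multiply by $w(v)$ and sum over $v$.
\end{proof}

A \emph{pattern} $\Pi$ is a vertex-weighted graph whose edges are divided into two sets $C$ and $D$. Loops are allowed in $D$, and we require that the ends of a $C$-edge have no common neighbour (a vertex with a loop is its own neighbour).

Let $H$ be tight with total weight $1/\beta$. Define $\Pi\otimes H$ on $V(\Pi)\times V(H)$ by giving $(p,v)$ weight $\beta w(p)w(v)$, and joining $(p,v)$ to $(p',v')$ if $pp'\in C$, or if $pp'\in D$ and $vv'\in E(H)$. This graph is triangle-free, and $(p,v)$ has degree $w(N_C(p))+\beta w(N_D(p))$.

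Call a pair $(\Phi,\Psi)$ of disjoint subsets of $V(\Pi)$ \emph{admissible} if $\Phi\cup\Psi$ spans no $C$-edge, and no $D$-edge or loop joins $\Phi$ to $\Phi\cup\Psi$. Its \emph{value} is $w(\Phi)+\beta w(\Psi)$. The next proof adapts the splitting argument used for direct products by Zhang~\cite{Zhang} and T\'oth~\cite{Toth}.

\begin{lemma}\label{lem-prod}
$\alpha(\Pi\otimes H)$ is at most the largest value of an admissible pair.
\end{lemma}
\begin{proof}
Let $X$ be independent and let $X_p:=\{v:(p,v)\in X\}$. Let $B_p$ consist of those $v\in X_p$ which lie in $X_{p'}$ for some $p'\in N_D(p)$. Then $H$ has no edge between $B_p$ and $X_p$. So $B_p$ is independent, and $N[B_p]$ is disjoint from $X_p\setminus B_p$. For $v\in V(H)$ put
\[
\Phi_v:=\{p:v\in X_p\setminus B_p\},\qquad\Psi_v:=\{p:v\in N[B_p]\}.
\]
These sets are disjoint, and their union spans no $C$-edge. If $p\in\Phi_v$ and $pp'\in D$, then $v\notin X_{p'}$ because $v\notin B_p$, and $v\notin N(B_{p'})$ because $X$ is independent. So $(\Phi_v,\Psi_v)$ is admissible.

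By Lemma~\ref{lem-expand}, $w(X_p)\le w(X_p\setminus B_p)+\beta w(N[B_p])$. Therefore the weight of $X$ is at most $\sum_v\beta w(v)\big(w(\Phi_v)+\beta w(\Psi_v)\big)$, which is an average of values.
\end{proof}

\begin{lemma}\label{lem-start}
If $\beta\le\frac1{40}$ and some tight graph $H$ has total weight $1/\beta$, then there is a $(u_0,L_0)$-frame with $u_0=\frac{3-7\beta}{9-\beta}$. Here $L_0$ is a continuous function of $\beta\in(0,\frac1{40}]$ which tends to infinity as $\beta\to0$.
\end{lemma}
\begin{proof}
In this proof all weights are multiplied by $9-\beta$. The pattern has the following vertices, where $i\in\ZZ_{10}$.
\[
\begin{array}{c|ccccc}
\text{vertex}&g&p_i&z_1,\ z_2&s_i^0&s_i^1,\ s_i^2\\\hline
\text{weight}&9/\beta-31+50\beta&3-7\beta&10\beta&\beta(1-5\beta)&2\beta
\end{array}
\]
Call $i,j\in\ZZ_{10}$ \emph{far} if their cyclic distance is at least $3$.
\begin{itemize}
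\item $D$ consists of a loop at $g$, all edges $gp_i$ and $gz_a$, and the edges $p_ip_j$ with $i,j$ far.
\item $C$ joins each $s_i^a$ to $p_{i-1},p_i,p_{i+1}$. It also joins $s_i^0$ to $z_1$ and $z_2$, joins $s_i^a$ to $z_a$ for $a\in\{1,2\}$, and joins $s_i^1$ to $s_j^2$ for $i,j$ far.
\end{itemize}
No neighbourhood of a vertex $s_i^a$ spans an edge or loop, so this is a pattern $\Pi$. The vertices $g,p_i,z_a$ together weigh $(9-\beta)/\beta$, so $g$ gives degree $9-\beta$ in $\Pi\otimes H$. The degrees given by $p_i$, $z_a$, $s_i^0$ and $s_i^1$ (or $s_i^2$) are
\begin{gather*}
(15\beta-15\beta^2)+(9-16\beta+15\beta^2),\qquad(30\beta-50\beta^2)+(9-31\beta+50\beta^2),\\
(9-21\beta)+20\beta,\qquad(9-21\beta)+10\beta+10\beta,
\end{gather*}
and all of these equal $9-\beta$.

Put $U_i:=\{p_{2i}\}\times V(H)$ and $W:=\{z_1,z_2\}\times V(H)$. These sets have the right weights and satisfy (F1). For (F2), delete the edge $p_{2j-2}p_{2j+2}$ from $D$. By Lemma~\ref{lem-prod}, it suffices to show that each admissible pair $(\Phi,\Psi)$ has value at most $9-\beta$.

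Note that $g\notin\Phi$. Let $A_a:=\{i:s_i^a\in\Phi\cup\Psi\}$. The set $A_2$ avoids $A_1+\{3,\dots,7\}$, which has at least $\min\{10,|A_1|+4\}$ elements if $A_1\neq\emptyset$. Hence
\begin{equation}\label{eq-six}
|A_1|+|A_2|\le6\quad\text{if }A_1,A_2\ne\emptyset .
\end{equation}

\smallskip\noindent\textbf{Case 1:} $\Phi$ contains no $p_i$ and no $z_a$. Let $A:=A_0\cup A_1\cup A_2$. Suppose the vertices $s_i^a\in\Phi\cup\Psi$ have $b$ neighbours of the form $p_i$ and $h$ of the form $z_a$. These neighbours are not in $\Psi$, so it is enough to check that
\begin{equation}\label{eq-hall}
(1-5\beta)|A_0|+2|A_1|+2|A_2|\le(3-7\beta)b+10\beta h .
\end{equation}
Suppose that $A_1$ or $A_2$ is empty. If $A_0=\emptyset$, the left side is at most $2b$. Otherwise $h=2$, and the left side is at most $(3-5\beta)b\le(3-7\beta)b+20\beta$.

Now suppose that $A_1,A_2\ne\emptyset$. Then $h=2$ and $b\ge\min\{10,|A|+2\}$. By~\eqref{eq-six}, the left side is at most $(1-5\beta)|A|+\min\{4|A|,12\}$. So~\eqref{eq-hall} follows from $(2+2\beta)|A|\le6+6\beta$ if $|A|\le3$, from $6-6\beta\le(2-2\beta)|A|$ if $3\le|A|\le8$, and from $22-50\beta\le30-50\beta$ if $|A|\ge9$.

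\smallskip\noindent\textbf{Case 2:} $\Phi$ contains some $p_i$ or $z_a$. Then $g\notin\Psi$. The vertices $z_a$ and $s_i^a$ weigh at most $70\beta$ in total. If $\Phi$ contains at most two vertices $p_i$, the value is at most $6+30\beta+70\beta\le9-\beta$.

Otherwise the indices of the $p_i\in\Phi$ are three consecutive elements, or they are $2j-2,2j,2j+2$. In both situations $\Psi$ contains no $p_i$, and $|A_a|\le5$ for each $a$. It remains to see that the vertices $z_a,s_i^a$ contribute at most $20\beta$. If some $z_a$ is used, then $A_0=\emptyset$, and for each $a\in\{1,2\}$ the vertices $z_a$ and $s_i^a$ contribute at most $10\beta$. If none is used, the contribution is at most $5\beta+12\beta$ by~\eqref{eq-six}.
\end{proof}

The next step is a variant of Mycielski's construction, which Brandt~\cite{Brandt} also used to produce tight graphs.

\begin{lemma}\label{lem-step}
Suppose there are a $(u,L)$-frame $F$ and a tight graph $H$ of total weight $1/\beta$. Then there is a $\big((1-\frac1L)u,\ L+\frac1L+\frac{(1-\beta)^2}\beta\big)$-frame.
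\end{lemma}
\begin{proof}
Let $\kappa:=1-1/L$. The pattern $\Pi$ has a vertex $z$ of weight $1/L$. For each $x\in V(F)$ it has three vertices $x,x',x''$ of weights $\kappa w(x)$, $\beta w(x)/L$ and $(1-\beta)w(x)/(\beta L)$.
\begin{itemize}
\item $C$ consists of all $zx'$, and of $xy$ and $xy'$ for adjacent $x,y\in V(F)$.
\item $D$ consists of all $zx''$, all $x''y''$ (including loops), and $xy''$ for adjacent $x,y\in V(F)$.
\end{itemize}
This is a pattern because $F$ is triangle-free. Direct substitution shows that $\Pi\otimes H$ has all degrees $1$ and the stated total weight. The sets $U_i\times V(H)$ and $(W\cup\{z\})\times V(H)$ have weights $\kappa u$ and $1-3\kappa u$, and they satisfy (F1).

For (F2), delete from $C$ the edges between $U_{j-1}$ and $U_{j+1}$, and let $(\Phi,\Psi)$ be admissible. The sets $J:=\Phi\cap V(F)$ and $J^+:=(\Phi\cup\Psi)\cap V(F)$ are independent in $F_j$. If $z\in\Phi$, then no $x'$ or $x''$ is used, and the value is at most $\kappa+1/L=1$.

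Suppose that $z\notin\Phi$. The vertices of $F$ contribute $\kappa((1-\beta)w(J)+\beta w(J^+))$. Lemma~\ref{lem-expand} gives $w(V(F)\setminus N_F(J))\le L(1-\kappa w(J))$, and the same holds for $J^+$. The vertices $x''$ can only lie in $\Psi$, and only if $x\notin N_F(J)$. So they contribute at most $(1-\beta)(1-\kappa w(J))$.

Finally, either $z\in\Psi$ and no $x'$ is used, or $z$ is unused and the used $x'$ have $x\notin N_F(J^+)$. In both cases these vertices contribute at most $\beta(1-\kappa w(J^+))$. The three bounds sum to $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-frame}]
For $\beta\in(0,\frac1{40}]$, start from $(u_0,L_0)$ as in Lemma~\ref{lem-start}, and put
\[
u_{i+1}:=(1-1/L_i)u_i,\qquad L_{i+1}:=L_i+1/L_i+1/2 .
\]
This is the effect of Lemma~\ref{lem-step} with $H=K_2$. As $L_i\le L_0+i$, the series $\sum1/L_i$ diverges. So we can fix $s$ such that $u_s<\frac1{10}$ when $\beta=\frac1{40}$. Now $u_s$ is continuous in $\beta$ and tends to $\frac13$ as $\beta\to0$. Hence $u_s=\frac1{10}$ for some $\beta^*$.

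By Theorem~\ref{thm-brandt}, Lemma~\ref{lem-start} applies to values of $\beta$ arbitrarily close to $\beta^*$. Apply Lemma~\ref{lem-step} $s-1$ times with $K_2$, and then once with an arbitrary tight graph. The last choice does not affect $u_s$. By Theorem~\ref{thm-brandt}, it brings the total weight arbitrarily close to any sufficiently large number.
\end{proof}

\section{Proof of Theorem~\ref{thm-dens}}\label{sec-weighted}

We use the weighted Ramsey problem of~\cite{EHSSS} in the following form.

\begin{definition}
A \emph{$t$-template} is a complete graph whose vertices and edges are coloured blue and red, with some red edges declared \emph{light}, such that
\begin{enumerate}
\item[(T1)] there is no blue triangle, and no blue edge has a blue end;
\item[(T2)] $|X|+|Y|\le t$ whenever $X$ spans no blue edge and $Y\subseteq X$ is a set of red vertices spanning no light edge.
\end{enumerate}
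A \emph{packing} assigns numbers $x_v>0$ to the vertices so that $x_v+\frac12\sum_{uv\text{ light}}x_u\le1$ for all $v$. Its \emph{mass} is $\sum_vx_v$.
\end{definition}

If the colouring of $G$ has no blue $K_3$ and no red $K_q$, then every clique of $R$ is a $(q-1)$-template by Lemma~\ref{lem-embed}.

\begin{lemma}\label{lem-mass}
Let $(\mu_4,\dots,\mu_8):=(5,6,8,\frac{28}3,13)$. For $4\le t\le8$, a packing of a $t$-template has mass at most $\mu_t$. If $t\ne7$, equality requires $x\equiv1$, and hence that there is no light edge.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem-mass}}
Let $V$ be the vertex set, $\nu:=|V|$ and $k:=\lfloor t/2\rfloor$. The words \emph{independent}, \emph{adjacent} and \emph{neighbour}, and the notation $N(v)$, refer to the blue graph unless preceded by ``light''. For now assume that all vertices are red.

Go through $V$ in non-increasing order of $x$, and greedily select a set $Y$ spanning no light edge. Let $y:=|Y|$. A \emph{leaf} is a vertex with exactly one light neighbour in $Y$, which we call its \emph{centre}. By the greedy choice, a leaf $z$ with centre $c$ has $x_z\le x_c$. Let $L$ be the set of leaves, $l:=|L|$, and let $l_c$ count the leaves with centre $c$.

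Summing the packing constraints over $Y$ gives $x(V)\le y+x(L)/2$. The constraint at $c$ shows that the leaves of $c$ have mass at most $2l_c/(l_c+2)$. By concavity,
\begin{equation}\label{eq-m1}
x(V)\le y+\sum_{c\in Y}\frac{l_c}{l_c+2}\le\min\Big\{y+\frac l3,\ \frac{2y\nu}{y+\nu}\Big\}<2y .
\end{equation}

Select $L'\subseteq L$ greedily in the same way, and assign each other leaf to an earlier light neighbour in $L'$. Suppose $z\in L'$ receives $d$ leaves, of total mass $\sigma$. Then $\sigma\le dx_z$ and $\frac32x_z+\frac12\sigma\le1$, so $x_z+\sigma\le\frac{2(d+1)}{d+3}\le\frac{d+2}3$. Hence
\begin{equation}\label{eq-m2}
x(V)\le y+(l+|L'|)/6 .
\end{equation}

Put $\omega(X):=|X|+|X\cap Y|$. By (T2), every independent set $X$ satisfies
\begin{equation}\label{eq-omega}
\omega(X)\le t,\quad\text{with strict inequality if $X$ contains a leaf but not its centre.}
\end{equation}
Also by (T2), $y\le r_k$ and $\nu\le r_{t-1}$.

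Suppose that $y>r_{k-1}$, and fix an independent $k$-set $A\subseteq Y$. For $a\in A$, let $N^*(a)$ be the set of vertices whose only neighbour in $A$ is $a$. Then $\omega(N(a))\le t$ and $\omega(N^*(a))\le t-2(k-1)$. Let $O$ be the set of vertices outside $A$ with no neighbour in $A$. For even $t$ it is empty. For odd $t$ it is a blue clique disjoint from $Y$, so $\omega(O)\le2$. Since
\[
2\omega(V\setminus(A\cup O))\le\sum_{a\in A}\big(\omega(N(a))+\omega(N^*(a))\big),
\]
we obtain, whenever $y>r_{k-1}$,
\begin{equation}\label{eq-count}
y+\nu\le10,\ 14,\ 18,\ 23,\ 28\qquad\text{for }t=4,5,6,7,8\text{ respectively.}
\end{equation}

Finally, suppose that $y=r_k$, and let $z$ be a leaf with centre $c$. The set $Y-c+z$ spans no light edge. So $I(z):=N(z)\cap Y$ is a substitute for $c$ in the $k$-extremal graph on $Y$.

\medskip\noindent\textbf{The case $t=4$.} If $y\le2$, the mass is below $4$. Otherwise $2y+l\le10$ by~\eqref{eq-count}. So the mass is at most $5$, with equality only if $V=Y$ and $x\equiv1$.

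\medskip\noindent\textbf{The case $t=5$.} If $y\le3$, or if $y=4$ and hence $\nu\le10$, then~\eqref{eq-m1} gives mass below $6$. Let $y=5$, so that $Y$ is a $5$-cycle. By Lemma~\ref{lem-sub}(iii), each leaf has the same neighbours in $Y$ as its centre. Among any three leaves, two have equal or non-adjacent centres. These two have a common neighbour, so they are non-adjacent. Together with an independent pair containing their centres they violate~\eqref{eq-omega}. Thus $l\le2$ and the mass is below $6$.

\medskip\noindent\textbf{The case $t=6$.} If $y\le5$, then $\nu\le17$ and~\eqref{eq-m1} gives mass below $8$.

If $y=6$, then $\nu\le12$. Mass $8$ would require $\nu=12$ and $l_c=1$ for all $c$. Then~\eqref{eq-count} is an equality, so $\omega(N(a))=6$ for all $a\in A$. But a leaf whose centre is in $A$ lies in one of these sets $N(a)$, and its centre does not. This contradicts~\eqref{eq-omega}.

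If $y=7$, then $Y+z$ is $3$-extremal for every leaf $z$, by~\eqref{eq-omega}. So the sets $N(z)\cap Y$ are all substitutes for one fixed leaf. By Lemma~\ref{lem-sub}(i) and (ii), the leaves are pairwise non-adjacent, and all of them are non-adjacent to some independent pair in $Y$. Thus $l\le2$ and the mass is below $8$.

If $y=8$, a ninth vertex would create an independent $4$-set with $\omega\ge7$. So $V=Y$, and the claim follows.

\medskip\noindent\textbf{The case $t=7$.} If $y\le5$, then $\nu\le22$, and if $y=6$, then $\nu\le17$. In both cases~\eqref{eq-m1} gives mass below $9$.

Let $y=7$, so that $l\le9$. By~\eqref{eq-m2} it suffices to show that $|L'|\le5$. Otherwise $Y$ and six vertices of $L'$ form a $13$-set whose light graph is a forest with six edges. Any five of these vertices include three spanning no light edge, so by (T2) they are not independent. Hence the blue graph on this set is $4$-extremal. By (T2), each of its $13$ neighbourhoods contains a light edge. But each light edge lies in at most two neighbourhoods, a contradiction.

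Let $y=8$, and let $B$ be the blue graph on $Y=\ZZ_8$. It suffices to show that $l\le4$. By~\eqref{eq-omega},
\begin{equation}\label{eq-dagger}
\text{if distinct leaves have }I(z)\cap I(z')\ne\emptyset,\text{ then }I(z)\cup I(z')\text{ meets every independent triple of }B.
\end{equation}
Two leaves with the same centre $c$ would violate this, by Lemma~\ref{lem-sub}(i) and (ii): add $c$ to the pair given by (ii). So the centres are distinct. Applying~\eqref{eq-omega} to neighbourhoods, we see that a vertex of degree $3$ in $B$ is adjacent to at most one leaf, and a vertex of degree $2$ to at most two. Hence
\[
2l\le\sum_{z\in L}|I(z)|\le32-2e(B).
\]
Suppose that $l\ge5$. Then $e(B)\le11$, and we may assume that two leaves $z,z'$ have centres $0$ and $2$.

If $e(B)=11$, then $I(z)=\{7,1\}$ and $I(z')=\{1,3\}$, and the triple $025$ violates~\eqref{eq-dagger}. If $e(B)=10$, we may assume by reflection that $26$ is an edge and $04$ is not. As $I(z')$ meets the independent triple $046$, Lemma~\ref{lem-sub}(iii) gives $I(z')=\{1,3,6\}$. The set $I(z)$ consists of $7$, $1$ and at most one of $3,4,5$. So one of $024$ and $025$ violates~\eqref{eq-dagger}.

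\medskip\noindent\textbf{The case $t=8$.} Suppose that some vertex $v$ has no light neighbour. Then $V\setminus N[v]$ is a $6$-template, so its mass is at most $8$. Run the greedy selection inside $N(v)$, and suppose it selects $y'$ vertices. Then $|N(v)|+y'\le8$, and~\eqref{eq-m1} gives $x(N(v))\le(|N(v)|+2y')/3\le4$. So the total mass is at most $13$, with equality only if $x\equiv1$.

Suppose instead that every vertex has a light neighbour. Summing all packing constraints gives $x(V)\le2\nu/3$. If $y\ge9$, then $\nu\le19$ and the mass is below $13$. If $y\le8$, then $\nu\le27$ and~\eqref{eq-m1} gives the same conclusion.

\medskip\noindent\textbf{Blue vertices.} Deleting a blue vertex from a $t$-template leaves a $(t-1)$-template and lowers the mass by at most $1$. A $3$-template has mass below $4$: if it has a blue vertex, it has at most three vertices, and otherwise $y\le2$. Since $\mu_{t-1}+1\le\mu_t$ for $5\le t\le8$, the lemma follows by induction on $t$, including the statement on equality.\qed

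\subsection{From templates to graphs}
For $0\le\theta\le\frac12$, give light edges weight $w_\theta=\frac12+\theta$ and all other edges weight $w_\theta=1$. Let $\lambda_t(\theta)$ be the maximum of $\sum_{u\ne v}w_\theta(uv)p_up_v$, summed over ordered pairs, over all $t$-templates and all probability vectors $p$ on their vertices. There are finitely many $t$-templates by Ramsey's theorem.

\begin{corollary}\label{cor-lag}
For $4\le t\le8$ we have $\lambda_t(0)\le1-1/\mu_t$. If $t\ne7$, then $\lambda_t(\theta)\le1-1/\mu_t+o(\theta)$ as $\theta\to0$.
\end{corollary}
\begin{proof}
Let $p$ be a maximiser for $\theta=0$. Each $v$ in its support satisfies $p_v+\frac12\sum_{uv\text{ light}}p_u=1-\lambda_t(0)$. So $p/(1-\lambda_t(0))$ is a packing of the support, and Lemma~\ref{lem-mass} gives the first claim.

For the second we may assume that $\lambda_t(0)=1-1/\mu_t$. Then no maximiser for $\theta=0$ has a light edge in its support. A maximiser $p$ for $\theta$ shows that $\lambda_t(\theta)\le\lambda_t(0)+2\theta\sum_{uv\text{ light}}p_up_v$. As $\theta\to0$, every limit point of such vectors is a maximiser for $\theta=0$. So the last sum tends to $0$.
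\end{proof}

By Motzkin--Straus symmetrisation~\cite{MS}, the corresponding quadratic form on $R$ has a maximiser supported on a clique. Comparing it with the uniform vector gives
\begin{equation}\label{eq-MS}
e(R)-(\tfrac12-\theta)\ell(R)\le\lambda_{q-1}(\theta)\,m^2/2 .
\end{equation}
With $\theta=0$, this and~\eqref{eq-red} yield $\varrho(K_3,K_8)\le\frac12(1-\frac3{28})=\frac{25}{56}$ and $\varrho(K_3,K_9)\le\frac6{13}$. Together with Section~\ref{sec-lower}, this proves Theorem~\ref{thm-dens}.

\section{Upper bounds in Theorem~\ref{thm-main}}\label{sec-upper}

In this section $q\in\{6,7,9\}$, $k:=\lfloor(q-1)/2\rfloor$ and $\mu:=\mu_{q-1}\in\{6,8,13\}$. Let $c_6:=\frac{161}{80}$ and $c_7=c_9:=0$. As in~\cite{KKL,HL2}, we reduce to graphs of large minimum degree and then use a coloured form of stability.

\begin{lemma}\label{lem-upper}
Suppose $0<1/n\ll\delta\ll1$. Let $G$ be an $n$-vertex $(K_3,K_q)$-free graph with $\alpha(G)\le a\le\delta n$ and minimum degree at least $(1-1/\mu)n-1$. Then
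\[
e(G)\le\rho n^2+an/2+c_qa^2,\qquad\text{where }\rho:=\tfrac12(1-1/\mu).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The lower bounds are in Section~\ref{sec-lower}. Suppose that $G$ is $(K_3,K_q)$-free with $\alpha(G)\le a:=\delta n$ and $e(G)>\rho n^2+an/2+c_qa^2$. Choose an induced subgraph $G'$, on $n'$ vertices, which maximises $e(G')-\rho n'^2$. Then $G'$ has minimum degree at least $2\rho n'-1$, and $e(G')>\rho n'^2+an/2+c_qa^2$. In particular $n'^2>an$, so $n'>\sqrt\delta n$ and $a\le\sqrt\delta n'$. This contradicts Lemma~\ref{lem-upper} applied with $\sqrt\delta$ in place of $\delta$.
\end{proof}

From now on let $G$ be as in Lemma~\ref{lem-upper}, with a fixed colouring. Let $R$ be as in Section~\ref{sec-reg}, and take further constants with $\gamma\ll\xi\ll\eta\ll1$.

\subsection{Coloured stability}
Let the index set be $\ZZ_5\cup\{*\}$ if $q=6$, and $\{1,\dots,\mu\}$ otherwise.

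\begin{lemma}\label{lem-stab}
There are disjoint sets $Z_i\subseteq V(G)$, each of size $n/\mu\pm\xi n$, with the following property. Given sets $S_i\subseteq Z_i$ of size at least $\eta n$, there are clusters $V_i$ with $|S_i\cap V_i|\ge\gamma|V_i|$ which form a clique of $R$ without light edges, and such that
\begin{itemize}
\item if $q\ne6$, all $V_i$ are red and the blue edges form a $k$-extremal graph;
\item if $q=6$, the only blue cluster is $V_*$ and the blue edges are the pairs $V_iV_{i+1}$, $i\in\ZZ_5$.
\end{itemize}
\end{lemma}
\begin{proof}
By~\eqref{eq-red}, $e(R)-\ell(R)/2\ge(\rho-3\gamma)m^2$. Apply~\eqref{eq-MS} with $\theta=\sqrt\gamma$. Corollary~\ref{cor-lag} then gives $\ell(R)=o(m^2)$ as $\gamma\to0$. So the graph $R'$ of non-light edges has $(\rho-o(1))m^2$ edges. It is $K_{\mu+1}$-free by Lemma~\ref{lem-mass}.

By the stability theorem for $K_{\mu+1}$ (see~\cite{Furedi}), the clusters split into $\mu$ classes, as equal as possible, such that all but $\xi m^2$ crossing pairs are edges of $R'$. Let the $Z_i$ be the unions of these classes. A uniformly random transversal of the classes is a clique of $R'$ with probability $1-O(\xi)$.

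A clique of $R'$ with $b$ blue clusters has at most $b+r_{\lfloor(q-1-b)/2\rfloor}$ vertices. This reaches $\mu$ only for $b=0$ if $q\ne6$, and only for $b=1$ if $q=6$. In each case the red clusters of a transversal clique carry a $k$-extremal blue graph.

Let $q=6$. The colour pattern of a transversal clique is determined by that of any five of its members, since a path on four vertices extends to a $5$-cycle in only one way. Pass from one random transversal to an independent one by changing one coordinate at a time. With probability $1-O(\xi)$ all seven transversals are cliques of $R'$, and then they share a pattern. So a single pattern has probability $1-O(\xi)$, and we label the classes according to it.

Finally, each $S_i$ contains a $\gamma$-fraction of at least $\eta m/2$ clusters. As $\xi\ll\eta$, some transversal of such clusters is as required.
\end{proof}

Given sets $S_i$, let $B$ be the resulting $k$-extremal graph on the indices other than $*$. Lemma~\ref{lem-embed} has the following two consequences.
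\begin{enumerate}
\item[(B1)] If a vertex is joined in blue to all of $\bigcup_{j\in I}S_j$, then $*\notin I$ and $I$ is independent in $B$.
\item[(B2)] Let $J$ be independent in $B$. If a red clique $K$ is joined in red to all of $\bigcup_{j\in J}S_j$, and also to $S_*$ when $q=6$, then $|K|+2|J|\le2k$.
\end{enumerate}

\begin{lemma}\label{lem-parts}
$V(G)$ has a partition into sets $X_i$ such that each $v\in X_i$ has at most $3\eta n$ non-neighbours in $\bigcup_{j\ne i}Z_j$. Moreover, $G[X_i]$ is triangle-free for every $i\ne*$.
\end{lemma}
\begin{proof}
Suppose that a vertex $v$ has at least $2\eta n$ neighbours in every $Z_j$. Choose each $S_j$ to be joined to $v$ in a single colour, and let $I$ be the set of indices for which this colour is blue. By (B1) and (B2), $I$ is independent in $B$ and meets every independent $k$-set. Adding a vertex with neighbourhood $I$ to $B$ contradicts the definition of $r_k$.

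So $v$ has fewer than $2\eta n$ neighbours in some $Z_i$, and we put $v$ in $X_i$. The first assertion now follows from the minimum degree.

Suppose that $i\ne*$ and that $T$ is a triangle in $X_i$. Let $S_i:=Z_i$. For $j\ne i$, choose $S_j\subseteq Z_j$ of size at least $\eta n$ so that each vertex of $T$ is joined to all of $S_j$ in a single colour. For $v\in T$, let $I_v$ be the set of $j\ne i$ for which this colour is blue. By (B1) and (B2), $I_v$ is a substitute for $i$ in $B$.

By Lemma~\ref{lem-sub}(i), any two vertices of $T$ have a common blue neighbour, so $T$ is red. Lemma~\ref{lem-sub}(ii) provides an independent $(k-1)$-set $J$ which avoids $i$ and all three sets $I_v$. This contradicts (B2) with $K=T$.
\end{proof}

For $i\ne*$, all neighbourhoods in $G[X_i]$ are independent, so $e(G[X_i])\le a|X_i|/2$. At most $\rho n^2$ edges join different parts. This proves Lemma~\ref{lem-upper} for $q\in\{7,9\}$. For $q=6$ it remains to prove the following.

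\begin{lemma}\label{lem-star}
If $q=6$, then $e(G[X_*])\le a|X_*|/2+\frac{161}{80}a^2$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem-star}}
For $v\in X_*$, let $I(v)$ be the set of $i\in\ZZ_5$ such that $v$ has more than $|Z_i|/2$ blue neighbours in $Z_i$. Define $I^+(v)\supseteq I(v)$ in the same way, requiring only at least $\eta n$ blue neighbours. By (B1), $I^+(v)$ contains no two consecutive indices. So $I(v)$ is empty, or $v$ lies in one of the sets
\[
P_i:=\{v\in X_*:I(v)=\{i-1,i+1\}\},\qquad Q_i:=\{v\in X_*:I(v)=\{i\}\}.
\]
If $uv$ is a blue edge in $X_*$, then clearly $I(u)\cap I(v)=\emptyset$.

We claim that every red edge $uv$ in $X_*$ joins $P_j$ to $P_{j\pm1}\cup Q_j$ for some $j$. If $u$ and $v$ had at least $\eta n$ common red neighbours in each of two non-consecutive sets $Z_i$, then Lemmas~\ref{lem-stab} and~\ref{lem-embed} would give a red $K_6$. So there is $j$ such that they have fewer than $\eta n$ in each of $Z_{j-1},Z_j,Z_{j+1}$. In each of these three sets $Z_i$, the blue degrees of $u$ and $v$ sum to at least $|Z_i|-7\eta n$.

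We may assume that $j\in I^+(u)$. Then $j\pm1\notin I^+(u)$, so $j\pm1\in I(v)$. Hence $j\notin I^+(v)$, and so $j\in I(u)$. This proves the claim.

Now work inside $X_*$. For every $j$, make all pairs between $P_j$ and $P_{j+1}\cup Q_j$ red edges, recolouring where necessary. This loses no edges, the blue graph stays triangle-free, and $\alpha\le a$ still holds. Write $d$ and $e$ for blue degrees and blue edge counts. We have the following properties.
\begin{enumerate}
\item[(C1)] $P:=\bigcup_iP_i$ spans no blue edge, and the blue neighbours in $P$ of a vertex of $Q_i$ lie in $P_{i+2}\cup P_{i+3}$.
\item[(C2)] $P_{i-1}\cup P_{i+1}\cup Q_i$ is independent, so it has at most $a$ vertices.
\item[(C3)] A subset of a blue neighbourhood which spans no red edge has at most $a$ vertices. In particular $d(v)\le a$ for $v\in P$, as every red edge meets $P$.
\end{enumerate}

The set $K_j:=P_j\cup P_{j+2}\cup P_{j+3}\cup Q_{j-1}\cup Q_{j+1}$ meets every red edge. We next show that
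\begin{equation}\label{eq-cover}
2e(X_*)\le a|X_*|+a|K_j|\qquad\text{for each }j.
\end{equation}
By symmetry let $j=0$, and write $K:=K_0$. By (C3), every $v\notin K$ has $d(v,X_*\setminus K)\le a$. For $v\in P_1\cup P_4$ we even have $d(v,X_*\setminus K)\le a-d(v,K)$. Thus
\[
2e(X_*\setminus K)\le a|X_*\setminus K|-e(Q_1,P_4)-e(Q_4,P_1).
\]
For $v\in Q_1$, the red edges in the blue neighbourhood of $v$ are covered by $P_3\cup P_4$, and also by $P_3\cup Q_4$. Averaging the two bounds from (C3) gives
\[
2d(v)\le2a+2d(v,P_3)+d(v,P_4)+d(v,Q_4).
\]
Symmetrically, $2d(v)\le2a+2d(v,P_2)+d(v,P_1)+d(v,Q_1)$ for $v\in Q_4$. Since $e(K)\ge e(Q_1,P_3)+e(Q_4,P_2)+e(Q_1,Q_4)$, we get
\[
2\sum_{v\in K}d(v)-2e(K)\le2a|K|+e(Q_1,P_4)+e(Q_4,P_1).
\]
The left side is twice the number of blue edges meeting $K$. Adding the bound for $X_*\setminus K$ proves~\eqref{eq-cover}.

Put $x_i:=|P_i|/a$ and $y_i:=|Q_i|/a$. By~\eqref{eq-cover}, $X_*$ spans at most $a|X_*|/2+fa^2$ edges of either colour, where
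\[
f:=\sum_ix_i(x_{i+1}+y_i)+\tfrac12\min_j\,(x_j+x_{j+2}+x_{j+3}+y_{j-1}+y_{j+1}).
\]
By (C2), $x_{i-1}+x_{i+1}+y_i\le1$. As $f$ is increasing in each $y_i$, we may assume equality for all $i$. Define
\[
\sigma:=\sum_iy_i,\qquad h(y):=\frac{\sigma^2}4-\sum_iy_iy_{i+2},\qquad\tau:=\sigma-2\max_i(y_i+y_{i+1}).
\]
Solving the five equations gives $x_j=\frac{1-\sigma}2+y_{j+2}+y_{j+3}$. The first sum in $f$ then equals $\frac54-h(y)$, and the expression inside the minimum equals $2-x_j$. Therefore
\[
f=2+\tau/4-h(y).
\]
Since the $5$-cycle is triangle-free, $h$ is non-negative on non-negative vectors, by the Motzkin--Straus theorem~\cite{MS}. So $f\le2$ if $\tau\le0$. If $\tau>0$, then $y_i=\sigma-(y_{i+1}+y_{i+2})-(y_{i+3}+y_{i+4})\ge\tau$ for every $i$, and
\[
h(y)=h(y-\tau\mathbf 1)+\tfrac12\tau(\sigma-5\tau)+\tfrac54\tau^2\ge\tfrac54\tau^2 .
\]
Hence $f\le2+\frac\tau4-\frac54\tau^2\le\frac{161}{80}$. This proves Lemma~\ref{lem-star}, and with it Lemma~\ref{lem-upper}.\qed

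\section{Concluding remarks}\label{sec-remarks}

\subsection{Even cliques}
We have not determined $\varrho(K_3,K_8,\delta)$ for fixed small $\delta$. The construction in Section~\ref{sec-lower8} contains four Bollob\'as--Erd\H os graphs, so this is likely to need the methods of~\cite{LR}. We also do not know whether the second formula in~\eqref{eq-conj} fails for infinitely many $s$.

\subsection{Odd cliques}
A proof of the first formula in~\eqref{eq-conj} for all $s$ would give information on the growth of $R(3,s)$. Indeed, take a $2b$-extremal graph and replace every vertex by a Bollob\'as--Erd\H os graph, colouring as in Section~\ref{sec-lower8}. Red cliques then have at most $6b$ vertices, so $\varrho(K_3,K_{6b+1})\ge\frac12\big(1-\frac3{4r_{2b}}\big)$. The conjecture therefore implies that $r_{3b}\ge\frac43r_{2b}$ for every $b$.

\end{document}
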